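# An Elementary Proof of Maximal Regularity for Parabolic Dirichlet Problems in Weighted Triebel–Lizorkin Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of Lindemulder's theorem on weighted $L_q$-maximal regularity in weighted Triebel–Lizorkin spaces for second order parabolic problems with inhomogeneous Dirichlet data. The proof rests on pointwise estimates for Littlewood–Paley pieces and the Fefferman–Stein inequality. It uses no $H^\infty$-calculus, UMD theory, anisotropic function spaces or complex interpolation.

## 1. Introduction

This paper reproves the main result of [Li18]. That result identifies the solutions of a linear parabolic problem with its data through an isomorphism of Banach spaces, as is needed in fixed point arguments for nonlinear problems. The basic example is the heat equation

$$
\partial_tu-\Delta u=f\ \text{ on }J\times\mathscr O,\qquad u|_{\partial\mathscr O}=g,\qquad u(0)=u_0. \tag{1.1}
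$$

Here $J=(0,T)$ with $T\in(0,\infty]$, and $\mathscr O$ is either $\mathbb R^d_+=\{x_d>0\}$ or a $C^\infty$-domain with compact boundary.

Throughout, $p,q,r\in(1,\infty)$, $\gamma>-1$, $\mu\in(-1,q-1)$, and

$$
\theta=\frac{1+\gamma}{p},\qquad \tau=\frac{1+\mu}{q},\qquad s\in(\theta-2,\theta),\qquad \delta=1+\frac{s-\theta}{2}\in(0,1).
$$

Put $w=\operatorname{dist}(\cdot,\partial\mathscr O)^\gamma$, $v(t)=|t|^\mu$, $X^\sigma=F^\sigma_{p,r}(\mathbb R^d,w)$ and $Y=L_p(\partial\mathscr O)$. Let $X^\sigma(\mathscr O)$ be the space of restrictions to $\mathscr O$. The spaces of solutions and data are

$$
\begin{aligned}
\mathbb M(J)&=W^1_q(J,v;X^s(\mathscr O))\cap L_q(J,v;X^{s+2}(\mathscr O)),&\qquad \mathbb D(J)&=L_q(J,v;X^s(\mathscr O)),\\
\mathbb B(J)&=F^\delta_{q,p}(J,v;Y)\cap L_q(J,v;B^{2\delta}_{p,p}(\partial\mathscr O)),& \mathbb I&=B^{s+2-2\tau}_{p,q}(\mathscr O,w).
\end{aligned}
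$$

Let $\mathbb{IB}(J)$ consist of the pairs $(g,u_0)\in\mathbb B(J)\oplus\mathbb I$ that satisfy $g(0)=\operatorname{tr}_{\partial\mathscr O}u_0$ in case $\delta>\tau$. For (1.1) the result reads as follows.

**Theorem 1.1.** *Let $\delta\neq\tau$, and let $J$ or $\mathscr O$ be bounded. Then (1.1) has a solution $u\in\mathbb M(J)$ if and only if $f\in\mathbb D(J)$ and $(g,u_0)\in\mathbb{IB}(J)$. The solution is unique and depends continuously on the data.*

The full result, with variable coefficients, is Theorem 4.1 below. It contains [Li18, Theorems 4.2 and 4.5].

Earlier work on such problems includes [We, DHP] without weights, [Li20] with $A_p$-weights, and [LV] for weighted $L_p$-spaces beyond the $A_p$-range. The proof in [Li18] has three main inputs:

- The problem with $g=0$ is solved by the $H^\infty$-calculus of the companion paper [LiE] and the Dore–Venni theorem.
- The boundary trace is found from the trace theory and intersection representations of anisotropic mixed-norm spaces, with sharp Sobolev embeddings, duality and complex interpolation.
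- The compatibility condition is handled by a theorem on extension by zero in $F^\delta_{q,p}$.

Hummel and Lindemulder [HL] later treated higher order systems by means of anisotropic Poisson operators. The recent trace theorems of Denk and Roodenburg [DR] also pass through anisotropic spaces.

We replace the three inputs by direct arguments.

- The functions $(S_nu)|_{x_d=0}$ form a sequence in a space $\mathbb S$ that involves only one ordinary time derivative. Summation maps $\mathbb S$ onto $\mathbb B$, by Young's inequality for the kernel $\min\{1,4^{n-j}\}$.
- A telescoping correction makes every term of such a sequence vanish at $t=0$. This settles the compatibility condition.
- Young's inequality for the transposed kernel gives bounded odd extensions in $X^s$. The problem with $g=0$ thus moves to $\mathbb R^d$, where the solution is dominated by a maximal function in time.

Both uses of Young's inequality need exactly $0<\delta<1$.

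Several devices are borrowed. The series for the trace and its lifting are classical; see [JS]. The disjoint strips in Lemma 3.2 follow an idea of Frazier and Jawerth [FJ]. Odd reflection beyond the $A_p$-range was used on weighted $L_p$-spaces in [LV]. The frequency splitting in Lemma 4.3 comes from the study of $\mathbf 1_{\mathbb R^d_+}$ as a multiplier for $\theta-1<s<\theta$ [MV15, Li21]; oddness supplies the remaining unit of the range. We have not seen [LiE], and claim no priority for that lemma. The estimate in Lemma 4.4 is in the spirit of [KU].

**Organization of the paper.** Section 2 lists the tools, Section 3 determines the traces, and Section 4 proves the main theorem. The appendix verifies some routine properties of $X^\sigma$.

**Notations and conventions.** We write $x=(x',x_d)$ and $D=-i\nabla$. The spectrum of a distribution is the support of its Fourier transform. Constants in $\lesssim$ do not depend on functions, summation indices or $\lambda$. We also allow $J=\mathbb R$, and in that case $v$ may be any weight in $A_q(\mathbb R)$.

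## 2. Preliminaries

### 2.1. Muckenhoupt weights

We have $w\in A_\infty$ and $|t|^\mu\in A_q$, and $w\in A_p$ if $\gamma<p-1$. Let $M$ be the Hardy–Littlewood maximal operator, acting in $t$ with the other variables fixed. Then

$$
\|Mh\|_{L_q(\mathbb R,v;Z)}\lesssim\|h\|_{L_q(\mathbb R,v;Z)}\qquad\text{for }Z=\ell_p\text{ and }Z=L_p(w;\ell_r). \tag{2.1}
$$

For $Z=\ell_p$ this is the weighted Fefferman–Stein inequality [AJ]. For the second space it follows from that inequality by Fubini if $q=p$, and then for all $q$ by Rubio de Francia extrapolation [Gr, Chapter 7].

### 2.2. Sequences

Let $\|c\|_{\ell_p^\alpha}=\|(2^{n\alpha}c_n)_{n\ge0}\|_{\ell_p}$, and define $\ell_p^\alpha(Y)$ likewise. Young's inequality on $\mathbb Z$ gives, for $c_n\geq0$,

$$
\Big\|\Big(\sum_n\min\{2^{\alpha_0(n-j)},2^{\alpha_1(n-j)}\}\,c_n\Big)_j\Big\|_{\ell_p^\alpha}\lesssim\|c\|_{\ell_p^\alpha},\qquad\alpha_0<\alpha<\alpha_1, \tag{2.2}
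$$

where $j$ may run over $\mathbb Z$. Fix $N>\theta$ and put $\omega_n(y)=(1+2^n|y|)^{-N}$. Then

$$
\Big\|\sum_nc_n\omega_n\Big\|_{L_p(\mathbb R,|y|^\gamma)}\lesssim\|c\|_{\ell_p^{-\theta}}. \tag{2.3}
$$

Indeed, the set $|y|\simeq2^{-j}$ has weighted measure $\simeq2^{-j\theta p}$, and on it $\omega_n\lesssim\min\{2^{-N(n-j)},1\}$. So (2.2) applies.

### 2.3. Function spaces

Let $\hat\varphi_0$ be smooth and radial, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $\hat\varphi_n=\hat\varphi_0(2^{-n}\cdot)-\hat\varphi_0(2^{1-n}\cdot)$ for $n\ge1$. Write $f_n=S_nf=\varphi_n*f$ and $S^n=S_0+\dots+S_n$, and use the same letters on $\mathbb R^{d-1}$. By definition, $\|f\|_{X^\sigma}=\|(2^{n\sigma}f_n)\|_{L_p(w;\ell_r)}$. Schwartz functions are dense in $X^\sigma$.

For functions $h_n$ with spectrum in $\{|\xi|\lesssim2^n\}$, let $h_n^*(x)=\sup_y|h_n(y)|(1+2^n|x-y|)^{-\nu}$. If $\nu$ is fixed large enough, Peetre's maximal inequality holds [Bui]:

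$$
\|(2^{n\sigma}h_n^*)\|_{L_p(w;\ell_r)}\lesssim\|(2^{n\sigma}h_n)\|_{L_p(w;\ell_r)}. \tag{2.4}
$$

Since $|S_jh_n|\lesssim h_n^*$ for bounded $|j-n|$, it follows that

$$
\Big\|\sum_nh_n\Big\|_{X^\sigma}\lesssim\|(2^{n\sigma}h_n)\|_{L_p(w;\ell_r)}\quad\text{if the spectra lie in }\{|\xi|\simeq2^n\}. \tag{2.5}
$$

The next lemma collects routine facts, proved in the appendix.

**Lemma 2.1.**

(a) *Let $\Phi$ be a smooth diffeomorphism on an open set $U$, let $\zeta\in C_c^\infty(U)$, and let $\tilde w\in A_\infty$ satisfy $w\simeq\tilde w\circ\Phi$ on $U$. Then $f\mapsto\zeta\cdot f\circ\Phi$ is bounded from $F^\sigma_{p,r}(\mathbb R^d,\tilde w)$ to $X^\sigma$. If $\Phi$ is linear and $U=\mathbb R^d$, one may take $\zeta=1$.*

(b) *Let $\Theta\in C_c^\infty(\{x_d<0\})$ have integral $1$, and put $R_kf=2^{kd}\Theta(2^k\cdot)*f$. Then $R_kf\to f$ in $X^\sigma$.*

(c) *There is a linear extension operator $E:X^\sigma(\mathscr O)\to X^\sigma$ that is bounded for all $\sigma$ in any prescribed bounded interval.*

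(d) *If $\sigma\in\mathbb R$ and $\kappa>\max\{\sigma,(\theta-1)_+-\sigma\}$, there is $\varepsilon>0$ such that*

$$
\|af\|_{X^\sigma}\lesssim\|a\|_\infty\|f\|_{X^\sigma}+\|a\|_{B^\kappa_{\infty,\infty}}\|f\|_{X^{\sigma-\varepsilon}}.
$$

On $\{x_d\ge0\}$, the smooth function $R_kf$ depends only on $f|_{\mathbb R^d_+}$.

For initial values we use Lions' trace theorem [Tr, §1.8]. For Banach spaces $Z_1\hookrightarrow Z_0$, the map $u\mapsto u(0)$ is bounded from $W^1_q(\mathbb R_+,t^\mu;Z_0)\cap L_q(\mathbb R_+,t^\mu;Z_1)$ onto $(Z_0,Z_1)_{1-\tau,q}$. We need two cases:

$$
(X^s(\mathscr O),X^{s+2}(\mathscr O))_{1-\tau,q}=\mathbb I,\qquad(\ell_p^{2\delta-2}(Y),\ell_p^{2\delta}(Y))_{1-\tau,q}=\ell_q^{2\delta-2\tau}(Y). \tag{2.6}
$$

The first is Bui's interpolation theorem [Bui], transferred to $\mathscr O$ by $E$. The second is [BL, Theorem 5.6.1].

For $g:\mathbb R\to Y$ put $\operatorname{osc}_jg(t)=4^j\int_{|h|\le4^{-j}}\|g(t+h)-g(t)\|_Y\,dh$. The characterization by differences [MV14, Proposition 2.3], in discrete form, is

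$$
\|g\|_{F^\delta_{q,p}(\mathbb R,v;Y)}\simeq\|g\|_{L_q(\mathbb R,v;Y)}+\|(\operatorname{osc}_jg)_{j\ge0}\|_{L_q(\mathbb R,v;\ell_p^{2\delta})}. \tag{2.7}
$$

On $(0,T)$ this space is defined by restriction. If $v=|t|^\mu$ and $\delta>\tau$, then $g(0)$ denotes the unique bounded extension of point evaluation to it [ALV, Lemma 4.1].

Every element of $\mathbb M((0,T))$ or $\mathbb B((0,T))$ extends to $\mathbb R$ with comparable norm. To see this, let $\pi$ fold the line into $[0,T]$ by reflection at the finite endpoints, and take $\chi\cdot g\circ\pi$. Here $\chi=1$ if $T=\infty$, and otherwise $\chi\in C_c^\infty(-T/2,3T/2)$ equals $1$ on $(0,T)$. Near the support of $\chi$ we have $v\simeq v\circ\pi$, so only the seminorm in (2.7) needs checking. For any extension $\tilde g$ of $g$ and large $j$,

$$
\operatorname{osc}_j(\chi\cdot g\circ\pi)\lesssim(\operatorname{osc}_j\tilde g+4^{-j}\|g\|_Y)\circ\pi
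$$

near that support, and the left side vanishes elsewhere. The finitely many other $j$ are controlled by $M$.

## 3. A Trace Theorem

**Theorem 3.1.** *The map $\operatorname{tr}_{\partial\mathscr O}:\mathbb M(J)\to\mathbb B(J)$ is bounded and onto. If $J=(0,T)$ and $\delta\ne\tau$, then $u\mapsto(\operatorname{tr}_{\partial\mathscr O}u,u(0))$ is bounded from $\mathbb M(J)$ onto $\mathbb{IB}(J)$.*

We prepare the proof with three lemmas, in which $\mathscr O=\mathbb R^d_+$ and $J=\mathbb R$.

**Lemma 3.2.** *For every $\sigma\in\mathbb R$,*

$$
\|(f_n^*(\cdot,0))\|_{\ell_p^{\sigma-\theta}(Y)}\lesssim\|f\|_{X^\sigma}, \tag{3.1}
$$

$$
\|(2^{n\sigma}\omega_n(x_d)H_n(x'))\|_{L_p(w;\ell_1)}\lesssim\|(H_n)\|_{\ell_p^{\sigma-\theta}(Y)}. \tag{3.2}
$$

*Proof.* On the strip $2^{-n-1}<x_d<2^{-n}$ we have $f_n^*(x',0)\le2^\nu f_n^*(x)$. These strips are disjoint, and $\int_{2^{-n-1}}^{2^{-n}}y^\gamma\,dy\simeq2^{-n\theta p}$. So the left side of (3.1) is $\lesssim\|\sup_n2^{n\sigma}f_n^*\|_{L_p(w)}$, and (2.4) applies. For (3.2), use (2.3) for each $x'$ and integrate. ∎

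For $\sigma>\theta$, (3.1) shows that $\operatorname{tr}f=\sum_nf_n(\cdot,0)$ defines a bounded map $X^\sigma\to Y$. On smooth functions it is restriction to the boundary, so it is the usual trace. By Lemma 2.1(b),

$$
\operatorname{tr}f=\lim_k\,(R_kf)(\cdot,0)\quad\text{in }Y. \tag{3.3}
$$

In particular, $\operatorname{tr}f$ depends only on $f|_{\mathbb R^d_+}$.

Let $\mathbb S$ be the space of sequences

$$
(g_n)\in W^1_q(\mathbb R,v;\ell_p^{2\delta-2}(Y))\cap L_q(\mathbb R,v;\ell_p^{2\delta}(Y))
$$

such that $g_n(t)$ has spectrum in $\{|\xi'|\le2^{n+1}\}$. Its norm is equivalent to $\|(c_n)\|_{L_q(v;\ell_p^{2\delta})}$, where

$$
c_n(t)=\|g_n(t)\|_Y+4^{-n}\|g_n'(t)\|_Y.
$$

**Lemma 3.3.** *The map $(g_n)\mapsto\sum_ng_n$ is bounded from $\mathbb S$ onto $\mathbb B(\mathbb R)$, and the series converges in $\mathbb B(\mathbb R)$.*

*Proof.* We have $\operatorname{osc}_jg_n\lesssim M\|g_n\|_Y$ and, by the fundamental theorem of calculus, $\operatorname{osc}_jg_n\lesssim4^{-j}M\|g_n'\|_Y$. Also $S_jg_n=0$ for $n<j-2$. Hence $g=\sum_ng_n$ satisfies

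$$
\operatorname{osc}_jg+\|S_jg\|_Y\lesssim\sum_n\min\{1,4^{n-j}\}\,Mc_n.
$$

As $0<2\delta<2$, boundedness follows from (2.2), (2.1) and (2.7). The same estimate for the tails gives convergence.

Conversely, let $g\in\mathbb B(\mathbb R)$. Take $\psi\in C_c^\infty(-1,1)$ with integral $1$, and put $\psi_n=4^n\psi(4^n\cdot)$. Convolving in time, set $G_n=\psi_n*S^ng$, $G_{-1}=0$ and $g_n=G_n-G_{n-1}$. Then $G_n\to g$ in $L_q(v;Y)$, and

$$
g_n=\psi_n*S_ng+(\psi_n-\psi_{n-1})*S^{n-1}g\qquad(n\ge1).
$$

Both $\psi_n-\psi_{n-1}$ and its derivative have mean zero. Therefore $c_n\lesssim M\|S_ng\|_Y+\operatorname{osc}_{n-1}g$, without the last term if $n=0$. By (2.1) and (2.7), $(g_n)\in\mathbb S$. ∎

**Lemma 3.4.** *Let $v=|t|^\mu$ and $\delta\ne\tau$. Let $g\in\mathbb B(\mathbb R)$, with $g(0)=0$ if $\delta>\tau$. Then $g=\sum_ng_n$ for some $(g_n)\in\mathbb S$ with $g_n(0)=0$ for all $n$.*

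*Proof.* Take any decomposition from Lemma 3.3. By Lions' theorem and (2.6), $(g_n(0))\in\ell_q^{2\delta-2\tau}(Y)$. Put $b_n=\sum_{k\le n}g_k(0)$. If $\delta>\tau$, then $\sum_kg_k(0)=g(0)=0$, so also $b_n=-\sum_{k>n}g_k(0)$. In both cases (2.2) gives $(b_n)\in\ell_q^{2\delta-2\tau}(Y)$.

Let $h_n(t)=\chi(4^nt)b_n$, where $\chi\in C_c^\infty(\mathbb R)$ and $\chi(0)=1$. Put $h_{-1}=0$. Then

$$
\|h_n(t)\|_Y+4^{-n}\|h_n'(t)\|_Y\lesssim(1+4^n|t|)^{-1}\|b_n\|_Y.
$$

Apply (2.3) in the time variable, with $q,\mu,\tau,4^n$ in place of $p,\gamma,\theta,2^n$ and with $N=1>\tau$. It gives $(h_n)\in\mathbb S$, and in particular $h_n\to0$ in $L_q(v;Y)$. So $(g_n-h_n+h_{n-1})$ lies in $\mathbb S$, has sum $g$, and vanishes at $t=0$. ∎

*Proof of Theorem 3.1.* By the extension in time from Section 2.3, we may work on $\mathbb R$. First let $\mathscr O=\mathbb R^d_+$, and recall that $s-\theta=2\delta-2$.

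If $u\in\mathbb M(\mathbb R)$, then (3.1) for $\sigma=s$ and $\sigma=s+2$ shows that $g_n=(S_nEu)(\cdot,0)$ defines an element of $\mathbb S$. Its sum is $\operatorname{tr}u$. By Lemma 3.3, the trace is bounded into $\mathbb B(\mathbb R)$.

Conversely, write $g\in\mathbb B(\mathbb R)$ as $\sum_ng_n$ with $(g_n)\in\mathbb S$. Choose $\eta\in\mathcal S(\mathbb R)$ with $\eta(0)=1$ and spectrum in $[1,2]$, and put

$$
u(t,x)=\sum_n\eta(2^nx_d)\,g_n(t,x').
$$

The $n$-th term has spectrum in $\{2^n\le|\xi|\le2^{n+2}\}$. By (2.5) and (3.2), the series converges in $\mathbb M(\mathbb R)$, and so $\operatorname{tr}u=g$. Under the hypotheses of Lemma 3.4 we also obtain $u(0)=0$.

For general $\mathscr O$, take cut-offs $\zeta_i$ supported in boundary charts, with $\sum_i\zeta_i^2=1$ on $\partial\mathscr O$. Boundedness follows from Lemma 2.1(a). If $u_i$ lifts $\zeta_ig$ in its chart, then $\sum_i\zeta_iu_i$ lifts $g$. It vanishes at $t=0$ if all $u_i$ do.

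It remains to include the initial value. By Lions' theorem, $u\mapsto u(0)$ is bounded onto $\mathbb I$. If $\delta>\tau$, then $\mathbb I\hookrightarrow X^\sigma(\mathscr O)$ for some $\sigma>\theta$. Thus $u\mapsto(\operatorname{tr}u)(0)$ and $u\mapsto\operatorname{tr}(u(0))$ are both bounded into $Y$. They agree on $W^1_q(\mathbb R,v;X^{s+2}(\mathscr O))$, which is dense by mollification in time. So the range of our map lies in $\mathbb{IB}(J)$.

Given $(g,u_0)\in\mathbb{IB}(J)$, choose $u_1\in\mathbb M(J)$ with $u_1(0)=u_0$. Then $g-\operatorname{tr}u_1$ vanishes at $t=0$ if $\delta>\tau$, so it has a lift $u_2$ with $u_2(0)=0$. Take $u=u_1+u_2$. ∎

## 4. $L_{q,\mu}$-$F^s_{p,r,\gamma}$-maximal Regularity

### 4.1. Assumptions on the differential operator

Let $\mathcal A=\sum_{|\alpha|=2}a_\alpha D^\alpha+\mathcal A_1$. We assume the following.

**(E)** The $a_\alpha$ are real, and $\sum_{|\alpha|=2}a_\alpha(x)\xi^\alpha\ge c|\xi|^2$ for some $c>0$.

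**(S)** We have $a_\alpha\in B^\kappa_{\infty,1}(\mathscr O)$ for some $\kappa>\sigma_{s,p,\gamma}:=\max\{s,(\theta-1)_+-s\}$. If $\mathscr O$ is unbounded, each $a_\alpha$ has a limit at infinity. The operator $\mathcal A_1:X^{s+2\vartheta}(\mathscr O)\to X^s(\mathscr O)$ is bounded for some $\vartheta\in(0,1)$.

These are the hypotheses of [Li18], where $\mathcal A_1=\sum_{|\alpha|\le1}a_\alpha D^\alpha$. The number $\sigma_{s,p,\gamma}$ is used there without a definition; we take the one from [HL].

### 4.2. The maximal regularity problem

Write $\mathcal L=\partial_t+\lambda+\mathcal A$.

**Theorem 4.1.** *Assume (E) and (S).*

(i) *Let $v\in A_q(\mathbb R)$. For all sufficiently large $\lambda$, the map $u\mapsto(\mathcal Lu,\operatorname{tr}_{\partial\mathscr O}u)$ is an isomorphism $\mathbb M(\mathbb R)\to\mathbb D(\mathbb R)\oplus\mathbb B(\mathbb R)$.*

(ii) *Let $J=(0,T)$ with $T\in(0,\infty]$, let $v=t^\mu$, and let $\delta\ne\tau$. For all sufficiently large $\lambda$, the map*

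$$
\mathbb M(J)\to\mathbb D(J)\oplus\mathbb{IB}(J),\qquad u\mapsto(\mathcal Lu,\operatorname{tr}_{\partial\mathscr O}u,u(0)),
$$

*is an isomorphism. If $T<\infty$, this holds for every $\lambda\in\mathbb R$.*

Fix $J$ and $v$. Let $\mathbb M_0$ consist of the $u\in\mathbb M(J)$ with zero boundary trace and, if $J=(0,T)$, with $u(0)=0$. We also use $\mathbb M_0$ and $\mathbb D$ on the whole space $\mathbb R^d$, with the weight $w$ and no boundary condition. For $\lambda\ge1$ put $\|u\|_\lambda=\|u\|_{\mathbb M}+\lambda\|u\|_{\mathbb D}$.

Call $\mathcal A$ *regular* if, for all large $\lambda$, the map $\mathcal L:\mathbb M_0\to\mathbb D$ is bijective and $\|u\|_\lambda\lesssim\|\mathcal Lu\|_{\mathbb D}$.

**Proposition 4.2.** *Under (E) and (S), $\mathcal A$ is regular on $\mathscr O$.*

The proof needs two lemmas. Parity always refers to $x_d$.

**Lemma 4.3.** *There is a bounded linear extension operator from $X^s(\mathbb R^d_+)$ into the odd elements of $X^s$.*

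*Proof.* Apply $E$ and split the result into its odd and even parts. Only the even part $f$ needs to be changed. With $m=\operatorname{sgn}x_d$, we show that $\sum_nmf_n$ converges in $X^s$ and has norm $\lesssim\|f\|_{X^s}$. This suffices, since the sum is odd and equals $f$ on $\mathbb R^d_+$.

Let $m_0$ be the convolution of $\operatorname{sgn}$ with an even Schwartz function of integral $1$ and spectrum in $[-\frac18,\frac18]$. Put $m_k=m_0(2^kx_d)$. Given $j$ and $n$, let $k=\max\{j,n\}$ and split

$$
mf_n=m_kf_n+b,\qquad b=(m-m_k)f_n.
$$

Comparing spectra, $S_j(m_kf_n)=0$ if $|j-n|>2$. Otherwise $|S_j(m_kf_n)|\lesssim f_n^*$.

The function $b$ is odd. Since $\operatorname{sgn}-m_0$ decays rapidly and $k\ge n$,

$$
|b(y)|\lesssim(1+2^k|y_d|)^{-N-3}f_n^*(y',0).
$$

By oddness, we may subtract $\varphi_j(x'-y',x_d)$ from the kernel in $S_jb(x)=\int\varphi_j(x-y)b(y)\,dy$. Put $K_j(x')=2^{j(d-1)}(1+2^j|x'|)^{-d}$. The mean value theorem gives

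$$
|\varphi_j(x-y)-\varphi_j(x'-y',x_d)|\lesssim4^j|y_d|\,(1+2^j|y_d|)^N\,\omega_j(x_d)\,K_j(x'-y').
$$

Integration in $y_d$ produces the factor $4^{j-k}=\min\{1,4^{j-n}\}$. Thus

$$
\Big|S_j\sum_nmf_n\Big|\lesssim\sum_{|n-j|\le2}f_n^*+\omega_j(x_d)H_j(x'),\qquad H_j=\sum_n\min\{1,4^{j-n}\}\,K_j*f_n^*(\cdot,0).
$$

The $K_j$ are bounded in $L_1(\mathbb R^{d-1})$, and $-2<s-\theta<0$. So (2.2) and (3.1) give $\|(H_j)\|_{\ell_p^{s-\theta}(Y)}\lesssim\|f\|_{X^s}$. The required bound follows from (2.4) and (3.2). The same estimates for finite ranges of $n$ show that the partial sums are Cauchy. ∎

**Lemma 4.4.** *Every constant coefficient operator $\mathcal A_0=\sum_{|\alpha|=2}a_\alpha D^\alpha$ satisfying (E) is regular on $\mathbb R^d$. The operator $-\Delta$ is regular on $\mathbb R^d_+$.*

*Proof. Existence.* Let $\lambda\ge1$. On $\mathbb R^d$, extend $f\in\mathbb D$ by zero in time and put

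$$
u(t)=\int_0^\infty e^{-h(\lambda+\mathcal A_0)}f(t-h)\,dh.
$$

Cut the symbol of $e^{-h(\lambda+\mathcal A_0)}$ off to a neighbourhood of the support of $\hat\varphi_n$, and rescale by $2^n$. Each derivative of the result is $O(e^{-c(\lambda+4^n)h})$ for some $c>0$. Hence $|e^{-h(\lambda+\mathcal A_0)}f_n|\lesssim e^{-c(\lambda+4^n)h}f_n^*$, and

$$
(\lambda+4^n)\,|S_nu(t,x)|\lesssim M[f_n^*(\cdot,x)](t).
$$

By (2.1) and (2.4), $\lambda\|u\|_{\mathbb D}+\|u\|_{L_q(v;X^{s+2})}\lesssim\|f\|_{\mathbb D}$. The equation $u'=f-(\lambda+\mathcal A_0)u$ then bounds $u'$. If $J=(0,T)$, then $u$ vanishes for $t<0$, so $u(0)=0$.

On $\mathbb R^d_+$, apply this with $\mathcal A_0=-\Delta$ to the odd extension of $f$ from Lemma 4.3. The solution is odd, so its trace is zero.

*Uniqueness.* Let $u\in\mathbb M_0$ solve the homogeneous equation on $\mathbb R^d_+$. Given $\psi\in C_c^\infty(J\times\mathbb R^d_+)$, let $\phi\in\mathcal S(\mathbb R^{1+d})$ solve $(-\partial_t+\lambda-\Delta)\phi=\psi_{\rm odd}$. Then $\phi$ is odd and vanishes at all times after the support of $\psi$.

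The function $R_ku$ solves the same homogeneous equation as $u$. It is smooth in $x$ up to the boundary and has polynomial growth. It vanishes at $t=0$ if $J=(0,T)$. Green's formula gives

$$
\int_J\int_{\mathbb R^d_+}(R_ku)\,\psi=\int_J\int_{\mathbb R^{d-1}}(R_ku)\,\partial_d\phi\,\big|_{x_d=0}.
$$

By (3.3) and dominated convergence, the right side tends to $0$. So $\langle u,\psi\rangle=0$, and $u=0$. On $\mathbb R^d$ the argument is the same, without reflection or boundary term. ∎

*Proof of Proposition 4.2.* We freeze the coefficients in the usual way. Hölder's inequality and $E$ give

$$
\|u\|_{L_q(v;X^{s+2\vartheta})}\lesssim\lambda^{\vartheta-1}\|u\|_\lambda\qquad(0<\vartheta<1). \tag{4.1}
$$

By a Neumann series, regularity is therefore preserved when we add an operator that is bounded from some such $X^{s+2\vartheta}$ to $X^s$. So we may assume $\mathcal A_1=0$. By Lemma 2.1(d), regularity is also preserved when we add a first order operator with coefficients in $B^\kappa_{\infty,\infty}$. The same holds for a second order operator with such coefficients, provided their supremum norms are below a threshold depending only on the unperturbed operator.

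Extend the $a_\alpha$ to $\mathbb R^d$. Decrease $\kappa$ so that it is not an integer; then $B^\kappa_{\infty,\infty}$ is a Hölder space. Let $x_0\in\overline{\mathscr O}$, or $x_0=\infty$ if $\mathscr O$ is unbounded. We choose a model space as follows.

- At an interior point, or at infinity of an exterior domain, use $\mathbb R^d$.
- At a boundary point, or at infinity of the half-space, use $\mathbb R^d_+$. Flatten the boundary, and compose with a linear map that preserves $\mathbb R^d_+$ and turns the principal part at $x_0$ into $-\Delta$.

The frozen principal part $\mathcal A_0$ is regular by Lemma 4.4. By uniform continuity, there is a smooth cut-off $\chi$, equal to $1$ near $x_0$, such that the top order coefficients of $\chi(\mathcal A-\mathcal A_0)$ lie below the threshold. Thus $\mathcal A_0+\chi(\mathcal A-\mathcal A_0)$ is regular, and it agrees with $\mathcal A$ near $x_0$.

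By compactness, finitely many such neighbourhoods $V_i$ cover $\overline{\mathscr O}$. Let $\mathcal L_i$ be the corresponding parabolic operators. Choose smooth $\zeta_i$ with bounded derivatives, supported in $V_i$, with $\sum_i\zeta_i^2=1$ on $\overline{\mathscr O}$. Suppressing the charts, as Lemma 2.1(a) permits, put $P=\sum_i\zeta_i\mathcal L_i^{-1}\zeta_i$. Then $\|Pf\|_\lambda\lesssim\|f\|_{\mathbb D}$, and

$$
\mathcal LP=I+\sum_i[\mathcal A,\zeta_i]\mathcal L_i^{-1}\zeta_i,\qquad P\mathcal L=I-\sum_i\zeta_i\mathcal L_i^{-1}[\mathcal A,\zeta_i].
$$

The commutators have order one. By (4.1), the two sums have norm $O(\lambda^{-1/2})$ on $\mathbb D$ and on $(\mathbb M_0,\|\cdot\|_\lambda)$, respectively. For large $\lambda$, the operator $\mathcal L$ thus has a left inverse and a uniformly bounded right inverse. ∎

*Proof of Theorem 4.1.* Both maps are bounded by Theorem 3.1 and Lemma 2.1(d). They are injective for large $\lambda$ by Proposition 4.2.

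Given the data, use Theorem 3.1 to choose $u_1\in\mathbb M(J)$ with the prescribed traces. Then solve $\mathcal Lu_2=f-\mathcal Lu_1$ with $u_2\in\mathbb M_0$. The sum $u_1+u_2$ is the solution. The inverse map is bounded by the open mapping theorem.

If $T<\infty$, multiplication by $e^{ct}$ is an automorphism of $\mathbb M_0$ and of $\mathbb D$ that shifts $\lambda$ by $c$. So every $\lambda$ is allowed. ∎

### 4.3. The shift on bounded domains

**Corollary 4.5.** *Let $\mathscr O$ be bounded, and let $\mathcal A$ be a differential operator with coefficients in $C^\infty(\overline{\mathscr O})$ satisfying (E). Then Theorem 4.1(ii) holds with $T=\infty$ whenever all classical Dirichlet eigenvalues of $\lambda+\mathcal A$ have positive real part.*

*Proof.* Let $A$ be the Dirichlet realization of $\mathcal A$ in $X^s(\mathscr O)$. It is closed, as one sees by applying Proposition 4.2 to functions $\chi(t)f$ with $f\in D(A)$. It is densely defined, by Lemma 4.3 and charts, because $S^n$ preserves oddness. Dore's theorem [Do] says that maximal $L_q$-regularity of such an operator implies that $-A$ generates an analytic semigroup.

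The resolvent of $A$ is compact. If $z$ is not a classical eigenvalue, the range of $z-A$ contains the dense subspace $C^\infty(\overline{\mathscr O})$. By the Fredholm alternative, $z$ is in the resolvent set. Hence $e^{-t(\lambda+A)}$ decays exponentially.

Let $u_1\in\mathbb M_0$ solve the equation with right side $f$ and a large shift $\lambda_1$. Then

$$
u(t)=u_1(t)+(\lambda_1-\lambda)\int_0^te^{-(t-h)(\lambda+A)}u_1(h)\,dh
$$

solves it with shift $\lambda$. The $D(A)$-norm of the integral is $\lesssim M\|u_1\|_{D(A)}$, so $u\in\mathbb M_0$. Uniqueness follows from the case $T<\infty$. Now argue as for Theorem 4.1. ∎

Theorem 1.1 follows by taking $\mathcal A=-\Delta$ and $\lambda=0$. If both $J$ and $\mathscr O$ are unbounded, a shift is in general necessary, since $0$ then lies in the spectrum of the Dirichlet Laplacian on $L_2(\mathscr O)$.

## Appendix. Proof of Lemma 2.1

Let $\psi_k=2^{kd}\psi(2^k\cdot)$ with $\psi\in\mathcal S$. We use the familiar estimate

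$$
|\psi_k*f_n|\lesssim2^{-L|k-n|}f_n^*. \tag{A.1}
$$

For $n>k$ it holds for every $L$: write $f_n=4^{-nm}\Delta^m\tilde f_n$ with $|\tilde f_n|\lesssim f_n^*$, and integrate by parts. For $n=k$ it is immediate. For $n<k$ it follows from Taylor's formula, provided the moments of $\psi$ of order less than $L$ vanish.

**(a)** Let $U_0\subset U$ be a compact neighbourhood of $\operatorname{supp}\zeta$. For $x\in U_0$ and every $L$,

$$
|S_j(\zeta\cdot f_n\circ\Phi)(x)|\lesssim2^{-L|j-n|}f_n^*(\Phi(x)).
$$

For $j>n$, write $\varphi_j=4^{-jm}\Delta^m\tilde\varphi_j$ and integrate by parts; each derivative costs $2^n$. For $j<n$, write $f_n$ as above, change variables and integrate by parts. Each derivative now costs $2^j$, and comparing values of $f_n^*$ costs $2^{\nu(n-j)}$ in total. The case $j=n$ is immediate.

Summation over $n$ and (2.4) bound the part of the norm coming from $U_0$. Outside $U_0$, the rapid decay of $\varphi_j$ and its derivatives gives $|S_j(\zeta\cdot f\circ\Phi)(x)|\lesssim2^{-Lj}(1+|x|)^{-L}\|f\|$. For linear $\Phi$, the first estimate holds everywhere.

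**(b)** We have $|R_kf_n|\lesssim f_n^*$, directly for $n\le k$ and by (A.1) for $n>k$. Apply (2.4) and dominated convergence.

**(c)** This is Rychkov's construction [Ry]. By (a) and (d), it suffices to treat $\mathbb R^d_+$. Taking a linear combination of dilates, choose $\Theta$ whose moments of orders $1,\dots,L$ vanish. With $R_{-1}=0$, put

$$
P_k=R_k-R_{k-1},\qquad Q_k=(R_k+R_{k-1})(2-R_k^2-R_{k-1}^2),\qquad Ef=\sum_{k\ge0}Q_k(\mathbf 1_{\mathbb R^d_+}P_kf).
$$

All kernels are supported in $\{x_d<0\}$, and $\sum_{k\le n}Q_kP_k=2R_n^2-R_n^4\to I$. So $Ef$ depends only on $f|_{\mathbb R^d_+}$ and extends it.

For $k\ge1$, the kernels of $P_k$ and $Q_k$ have vanishing moments up to order $L$. Hence the kernel of $S_jQ_k$ is $2^{-L|j-k|}$ times an $L_1$-normalized rapidly decreasing function of width $2^{-\min\{j,k\}}$. Together with (A.1), this gives

$$
|S_jQ_k(\mathbf 1_{\mathbb R^d_+}P_kf_n)|\lesssim2^{-(L-\nu)(|j-k|+|k-n|)}f_n^*.
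$$

Summing over $k$ and $n$ proves boundedness for $|\sigma|<L-\nu$.

**(d)** Let $\varrho=\operatorname{dist}(\cdot,\partial\mathscr O)$. Choose $\beta\in((\theta-1)_+,\theta)$ with $\kappa>\beta-\sigma$. Then $\varrho^{\gamma-\beta p}\in A_p$. We claim that

$$
\||\varphi_j|*|f_n|\|_{L_p(w)}\lesssim2^{\beta(n-j)_+}\|f_n^*\|_{L_p(w)}. \tag{A.2}
$$

For $j\ge n$ this holds pointwise. For $j<n$, let $M_x$ be the maximal operator on $\mathbb R^d$. Averaging over $B(y,2^{-n})$ gives

$$
(2^{-n}+\varrho(y))^\beta|f_n(y)|\lesssim M_x(\varrho^\beta f_n^*)(y).
$$

Also $\varrho(x)\le2^{n-j}(2^{-n}+\varrho(y))(1+2^j|x-y|)$. Therefore

$$
\varrho^\beta\,(|\varphi_j|*|f_n|)\lesssim2^{\beta(n-j)}M_xM_x(\varrho^\beta f_n^*).
$$

The boundedness of $M_x$ on $L_p(\varrho^{\gamma-\beta p})$ proves (A.2).

Now write

$$
af=\sum_{n\ge3}(S^{n-3}a)f_n+\sum_n\sum_{k\ge n-2}(S_ka)f_n.
$$

By (2.5), the first sum has norm $\lesssim\|a\|_\infty\|f\|_{X^\sigma}$. When $S_j$ is applied to the second sum, only terms with $k\ge\max\{j,n\}-4$ survive. By (A.2), that sum has norm at most a constant times

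$$
\|a\|_{B^\kappa_{\infty,\infty}}\sum_{n,j}2^{j\sigma-\kappa\max\{j,n\}+\beta(n-j)_+}\|f_n^*\|_{L_p(w)}.
$$

Since $\kappa>\max\{\sigma,\beta-\sigma\}>0$, the sum over $j$ is $\lesssim2^{n(\sigma-2\varepsilon)}$ for some $\varepsilon>0$. Finally, $\|f_n^*\|_{L_p(w)}\lesssim2^{-n(\sigma-\varepsilon)}\|f\|_{X^{\sigma-\varepsilon}}$, and we sum over $n$. ∎

## References

- [ALV] A. Agresti, N. Lindemulder, M. Veraar, *On the trace embedding and its applications to evolution equations*, Math. Nachr. 296 (2023); arXiv:2104.05063.
- [AJ] K. Andersen, R. John, *Weighted inequalities for vector-valued maximal functions and singular integrals*, Studia Math. 69 (1980/81).
- [BL] J. Bergh, J. Löfström, *Interpolation Spaces*, Springer, 1976.
- [Bui] H.-Q. Bui, *Weighted Besov and Triebel spaces: interpolation by the real method*, Hiroshima Math. J. 12 (1982).
- [DHP] R. Denk, M. Hieber, J. Prüss, *Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data*, Math. Z. 257 (2007).
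- [DR] R. Denk, F. Roodenburg, *Trace theory for parabolic boundary value problems with rough boundary conditions*, arXiv:2512.15382.
- [Do] G. Dore, *Maximal regularity in $L^p$ spaces for an abstract Cauchy problem*, Adv. Differential Equations 5 (2000).
- [FJ] M. Frazier, B. Jawerth, *A discrete transform and decompositions of distribution spaces*, J. Funct. Anal. 93 (1990).
- [Gr] L. Grafakos, *Classical Fourier Analysis*, 3rd ed., Springer, 2014.
- [HL] F. Hummel, N. Lindemulder, *Elliptic and parabolic boundary value problems in weighted function spaces*, Potential Anal. 57 (2022); arXiv:1911.04884.
- [JS] J. Johnsen, W. Sickel, *On the trace problem for Lizorkin–Triebel spaces with mixed norms*, Math. Nachr. 281 (2008).
- [KU] P. Kunstmann, A. Ullmann, *$\mathcal R_s$-sectorial operators and generalized Triebel–Lizorkin spaces*, J. Fourier Anal. Appl. 20 (2014).
- [Li18] N. Lindemulder, *Second order operators subject to Dirichlet boundary conditions in weighted Triebel–Lizorkin spaces: parabolic problems*, arXiv:1812.05462.
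- [LiE] N. Lindemulder, companion paper on the elliptic problem, as cited in [Li18].
- [Li20] N. Lindemulder, *Maximal regularity with weights for parabolic problems with inhomogeneous boundary conditions*, J. Evol. Equ. 20 (2020).
- [Li21] N. Lindemulder, *Pointwise multiplication by the characteristic function of the half-space on anisotropic vector-valued function spaces*, arXiv:2105.03087.
- [LV] N. Lindemulder, M. Veraar, *The heat equation with rough boundary conditions and holomorphic functional calculus*, J. Differential Equations 269 (2020).
- [MV14] M. Meyries, M. Veraar, *Traces and embeddings of anisotropic function spaces*, Math. Ann. 360 (2014); arXiv:1207.1044.
- [MV15] M. Meyries, M. Veraar, *Pointwise multiplication on vector-valued function spaces with power weights*, J. Fourier Anal. Appl. 21 (2015).
- [Ry] V. Rychkov, *On restrictions and extensions of the Besov and Triebel–Lizorkin spaces with respect to Lipschitz domains*, J. London Math. Soc. 60 (1999).
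- [Tr] H. Triebel, *Interpolation Theory, Function Spaces, Differential Operators*, North-Holland, 1978.
- [We] P. Weidemaier, *Maximal regularity for parabolic equations with inhomogeneous boundary conditions in Sobolev spaces with mixed $L_p$-norm*, Electron. Res. Announc. Amer. Math. Soc. 8 (2002).
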